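\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newcommand{\OP}{\mathbf{OP}^2}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ad}{\operatorname{ad}}

\title{Minimal two-spheres with constant curvature in the Cayley projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: We classify the homogeneous minimal two-spheres in the Cayley plane $\OP$, which completes their classification in the compact symmetric spaces of rank one. Exactly four of them lie in no smaller totally geodesic submanifold, and their curvatures are $1/4$, $2/9$, $2/15$ and $2/23$. We then prove that a minimal two-sphere of constant curvature in $\OP$ is homogeneous if and only if its normal curvature vectors have constant length. This condition is automatic when the tangent planes have maximal sectional curvature. The proof rests on an algebraic obstruction to non-homogeneity which holds in every irreducible compact symmetric space.

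\tableofcontents

\section{Introduction}

A minimal two-sphere of constant curvature is homogeneous if it lies in a round sphere, by E.~Calabi \cite{Ca}, or in $\mathbf{CP}^n$, by S.~Bando and Y.~Ohnita \cite{BO} and by J.~Bolton, G.R.~Jensen, M.~Rigoli and L.M.~Woodward \cite{BJRW}. For any other symmetric space this raises two questions: which minimal two-spheres are homogeneous, and when does constant curvature force homogeneity? The first was answered for $G(2,n)$ in \cite{PX}, for the hyperquadrics in \cite{PWX}, and for $\mathbf{HP}^n$ by J.~Fei and L.~He \cite{FH} and by J.~Fei, C.K.~Peng and X.W.~Xu \cite{FPX}. For $\mathbf{HP}^n$ the second is the subject of Ohnita's conjecture \cite{Oh}, restated in \cite{FPX}. L.~He and X.X.~Jiao \cite{HJ} treated totally unramified spheres in $\mathbf{HP}^2$. Recently Z.~Jie and X.X.~Jiao \cite{JJ1,JJ2} reduced all constantly curved minimal two-spheres in $\mathbf{HP}^n$ to algebraic models, some of which are not homogeneous.

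The remaining compact symmetric space of rank one is the Cayley plane $\OP=F_4/Spin(9)$. Its twistor theory was developed by N.~Correia, R.~Pacheco and M.~Svensson \cite{CPS}, but we know of no earlier answer to either question there. We normalize its sectional curvature to lie in $[1,4]$. As in \cite{FPX}, an immersion is \emph{proper} if its image lies in no totally geodesic submanifold of smaller dimension. Our answer to the first question is

\begin{theo}\label{A}
Up to congruence there are exactly four proper homogeneous minimal immersions $S^2\to\OP$:

\emph{(1)} three orbits of the principal $SO(3)$ of $F_4$, with Gauss curvatures $K=1/4$, $2/15$, $2/23$;

\emph{(2)} one orbit of the principal $SO(3)$ of $Spin(9)$, with Gauss curvature $K=2/9$.
\end{theo}

\noindent The non-proper ones lie in $S^8$ or $\mathbf{HP}^2$, where they are known from the works above. For the second question, let $\II$ denote the second fundamental form.

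\begin{theo}\label{B}
Let $f:S^2\to\OP$ be a minimal immersion with constant Gauss curvature.

\emph{(1)} $f$ is homogeneous if and only if $|\II(X,X)|$ is constant on the unit tangent bundle.

\emph{(2)} If every tangent plane of $f$ has sectional curvature $4$, then $f$ is homogeneous.
\end{theo}

\noindent Nothing is assumed about ramification or twistor lifts. Statement (2) fails in $\mathbf{HP}^n$ for large $n$, because of the non-homogeneous projections of horizontal holomorphic curves described in \cite[Section 1]{JJ2}. We have not been able to decide whether the condition in (1) always holds. So the unrestricted analogue of Ohnita's conjecture for $\OP$ remains open; see Conjecture \ref{conj}.

Theorem \ref{A} is proved in Section 3 by finding the critical points of a quadratic function on idempotents. In Section 4 we work in any irreducible compact symmetric space. We continue $f$ to the complexified sphere and examine its pole at infinity. If $f$ is not homogeneous, the leading term gives two commuting pencils of nilpotent elements whose coefficients generate a semisimple Lie algebra (Theorem \ref{C}). In Section 5 we put such pencils in $F_4$ into a normal form and deduce Theorem \ref{B}.

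Three earlier ideas enter Section 4. R.~Pacheco and M.U.~Rehman \cite{PR} pass from a constantly curved sphere in $U(n)$ to a constantly curved holomorphic curve in Segal's Grassmannian. Polynomiality and leading-degree arguments are used in \cite{JJ2} for strongly isotropic spheres in $\mathbf{HP}^n$ and the hyperquadrics. The choice of a frame with least pole order follows the theory of minimal types \cite{MP,BS}.

\section{Preliminaries}

\subsection{The Cayley plane and the Lie algebra of $F_4$}

Let $J=H_3(\mathbf O)$ be the Jordan algebra of Hermitian octonionic matrices, with $\langle x,y\rangle=\operatorname{tr}(x\circ y)$. Then $F_4=\operatorname{Aut}J$ and
\[
\OP=\{e\in J: e\circ e=e,\ \operatorname{tr}e=1\},\qquad ds^2=\tfrac12\langle de,de\rangle .
\]
By \cite{Wo}, the maximal totally geodesic submanifolds are the copies of $\mathbf{HP}^2$ and the Cayley lines $\{e:\langle e,e_0\rangle=0\}\cong S^8$, $e_0\in\OP$. They span subspaces of $J$ of dimensions $15$ and $10$.

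The long roots of $F_4$ are $\pm\ep_i\pm\ep_j$, $0\le i<j\le3$. The short roots form three classes. One is $\Delta_0=\{\pm\ep_i\}$. The other two, $\Delta_+$ and $\Delta_-$, consist of the vectors $\frac12(\pm\ep_0\pm\ep_1\pm\ep_2\pm\ep_3)$ with an even and an odd number of minus signs. We denote such a vector by its four signs. The simple roots are
\[
\alpha_1=\ep_1-\ep_2,\quad\alpha_2=\ep_2-\ep_3,\quad\alpha_3=\ep_3,\quad\alpha_4=({+}{-}{-}{-}),
\]
and the first and last fundamental weights are
\begin{equation}\label{weights}
\omega_1=2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4,\qquad
\omega_4=\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4 .
\end{equation}
Let $\bb$ be the standard Borel subalgebra and $\n$ its nilradical. Let $\n_i$ be the sum of the root spaces of the positive roots involving $\alpha_i$.

Let $V$ be the complexified traceless part of $J$. Its nonzero weights are the short roots. For nilpotent $x$, let $\nu(x)$ be the least $m$ with $x^m=0$ on $V$. The following facts are read off from the weights.
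\begin{itemize}
\item[(N1)] $\nu\le3$ on $\n_1$, and $\nu\le5$ on $\n_4$.
\item[(N2)] A short root vector has $\nu=3$. The sum of two short root vectors at angle $2\pi/3$ has $\nu=5$. A sum of simple root vectors of a subsystem $B_2$ or $B_3$ has $\nu=5$ or $7$ respectively.
\end{itemize}
Moreover, if $x\in\n$ and $x'$ is a sum of some of its simple root components, then $\nu(x)\ge\nu(x')$. Indeed $x'$ is a limit of multiples of torus conjugates of $x$.

The geodesic symmetry $\sigma$ belongs to $F_4$. In a maximal torus it takes the value $1$ on the long roots and on one class of short roots, and the value $-1$ on the other two classes. Its $(-1)$-eigenspace $\m$ in the complex Lie algebra is the spin module of $Spin(9)$, and $\operatorname{Sym}^2\m=\mathbf 1\oplus\mathbf 9\oplus\mathbf{126}$. Let $\pi:\m\to\C^9$ be the equivariant quadratic map. For root vectors $E_\gamma,E_\delta\in\m$ at angle $2\pi/3$, Clifford multiplication gives
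\begin{equation}\label{pi}
\pi(E_\gamma)=0,\qquad \pi(E_\gamma+E_\delta)\ \text{is a nonzero vector of weight }\gamma+\delta .
\end{equation}
Write $(\;,\;)$ for the invariant bilinear forms. The invariants of bidegree $(2,2)$ on $\m\times\m$ form a space of dimension three, so
\begin{equation}\label{curv}
([x,y],[x,y])=c_1(x,y)^2+c_2(x,x)(y,y)+c_3(\pi(x),\pi(y)).
\end{equation}
Here $c_3\ne0$, since $\OP$ does not have constant curvature. The planes of curvature $4$ are those tangent to Cayley lines. Their null vectors are conjugate to root vectors, so $\pi$ vanishes on them.

\subsection{Geometry of minimal two-spheres in symmetric spaces}

Let $G$ be a compact connected semisimple group with trivial centre, $\sigma$ an involution and $H=G^\sigma$. Give $G/H$ a multiple of the Killing metric. Up to finite coverings, this includes all irreducible compact symmetric spaces. Let $\g=\h\oplus\m$ be the \emph{complexified} Cartan decomposition. We regard $G^\C$ and $\sigma$ as linear transformations of $\g$.

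Let $f:S^2\to G/H$ be a minimal immersion with constant curvature. Choose $z$ so that the induced metric is a constant multiple of $|dz|^2/(1+|z|^2)^2$. For a local lift $F$ of $f$ to $G$, put $S=F\sigma F^{-1}$ and
\begin{equation}\label{frame}
F^{-1}dF=(A+\Phi)\,dz+(B+\Psi)\,d\bar z,\qquad A,B\in\h,\quad\Phi,\Psi\in\m .
\end{equation}
Minimality says that
\begin{equation}\label{loop}
\alpha_\lambda=(A+\lambda^{-1}\Phi)\,dz+(B+\lambda\Psi)\,d\bar z
\end{equation}
is flat for all $\lambda\ne0$. Hence there are maps $E_\lambda:S^2\to G^\C$, equal to $1$ at a base point $o$, with
\[
(E_\lambda F)^{-1}d(E_\lambda F)=\alpha_\lambda .
\]
They are unitary for $|\lambda|=1$, and $E_1=1$, $E_{-1}=S(o)S$. By K.~Uhlenbeck \cite[Theorem 11.5]{Uh}, $E_\lambda$ is a Laurent polynomial in $\lambda$.

An \emph{invariant of weight $(p,q)$} is an $H^\C$-invariant polynomial $I(x_0,x_1,\dots;y_0,y_1,\dots)$ in variables $x_j,y_j\in\m$ of weight $j+1$, which has weight $p$ in the $x_j$ and $q$ in the $y_j$. We always assume $p+q>0$. Let $\nabla$, $\bar\nabla$ be the covariant derivatives in $z$, $\bar z$, including the Levi-Civita connection of $S^2$. Then
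\[
I(f)=I(\Phi,\nabla\Phi,\dots;\Psi,\bar\nabla\Psi,\dots)\,dz^pd\bar z^q
\]
is a tensor on $S^2$. We say that $I$ is \emph{constant on $f$} if this tensor is parallel. We call $f$ \emph{homogeneous} if it is equivariant for a homomorphism $SU(2)\to G$.

\begin{prop}\label{const}
If all invariants are constant on $f$, then $f$ is homogeneous.
\end{prop}

\emph{Proof}. Let $\tau$ be a rotation of $S^2$. The maps $f$ and $f\circ\tau$ have the same invariants at $o$, and invariant polynomials separate the orbits of a compact group. So for each $n$ some $g_n\in G$ carries $f(o)$ and $(\nabla^j\Phi)(o)$, $j\le n$, to the corresponding data of $f\circ\tau$. Let $g$ be a limit point of the $g_n$.

The equation $\bar\nabla\Phi=0$ and the Ricci identity express all covariant derivatives of $df$ through the $\nabla^j\Phi$ and their conjugates. Thus the analytic maps $gf$ and $f\circ\tau$ have the same Taylor series, and they coincide. The compact group $\{(\tau,g):f\circ\tau=gf\}$ therefore projects onto $SO(3)$. A splitting of its Lie algebra gives the required homomorphism. \hfill$\Box$

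\section{Minimal homogeneous two-spheres in $\OP$}

Let $\rho:SU(2)\to F_4$ be a nontrivial homomorphism and $T\subset SU(2)$ a maximal torus. The equivariant maps $SU(2)/T\to\OP$ correspond to the $T$-fixed points $e\in\OP$, and the nonconstant ones are conformal immersions. Let $C$ be the Casimir operator of $\rho$ on $J$, equal to $j(j+1)$ on a summand of dimension $2j+1$. It acts on the map as the Laplacian of the unit sphere, so
\begin{equation}\label{K}
K=4/d(e),\qquad d(e)=\langle Ce,e\rangle .
\end{equation}
The energy is proportional to $d(e)$, and the tension field at $e$ is $T$-fixed. Hence the orbit is minimal if and only if $e$ is a critical point of $d$ on the fixed set of $T$.

If $\rho(-1)\ne1$, the orbit lies in the fixed set of $\rho(-1)$ and is not proper. So we may assume that $\rho$ factors through $SO(3)$. There are seven conjugacy classes of such $\rho$, one for each nonzero even nilpotent orbit of $F_4$ \cite[Section 8.4]{CM}. The homomorphisms below have different decompositions on $V$, so they represent all seven.
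\[
\begin{array}{lll}
 & \text{description} & \text{dimensions in }V\\ \hline
\rho_1 & SO(3)\subset SU(3)\subset G_2,\ \text{acting on the entries} & 3^6,1^8\\
\rho_2 & \text{principal in }G_2,\ \text{acting on the entries} & 7^3,1^5\\
\rho_3 & \text{conjugation by real orthogonal matrices} & 5,3^7\\
\rho_4 & \text{the product }\rho_3\rho_1 & 5^3,3^3,1^2\\
\rho_5 & \text{the product }\rho_3\rho_2 & 9,7,5^2\\
\rho_6 & \text{principal in }Spin(9) & 11,9,5,1\\
\rho_7 & \text{principal in }F_4 & 17,9
\end{array}
\]

\noindent\textbf{Case I.} Let $\rho=\rho_1$, $\rho_2$ or $\rho_3$. For $\rho_1$ and $\rho_2$, the subalgebras of $\mathbf O$ fixed by $\rho$ and by $T$ are $\C\subset\mathbf H$ and $\R\subset\C$ respectively. Write $e=\zeta\zeta^*$, where the vector $\zeta$ has entries in the larger algebra. The equation $\eta^*\zeta=0$ has a unit solution $\eta$ with entries in the smaller one. The orbit then lies in the Cayley line orthogonal to the $\rho$-fixed point $\eta\eta^*$.

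For $\rho_3$, a $T$-fixed matrix has at most one pair of non-real entries. So the orbit lies in a copy of $H_3(\C)$. None of these orbits is proper.

\medskip
\noindent\textbf{Case II.} Let $\rho=\rho_4$. It preserves a $\mathbf{CP}^2$, which contains two minimal orbits: $\mathbf{RP}^2$ with $d=4$ and a conic with $d=2$.

The fixed algebra $J^\rho$ has dimension three. It is not $H_2(\R)$, whose primitive idempotents would have trace $3/2$. So it is spanned by three orthogonal points $e_1,e_2,e_3\in\OP$. Each eight-dimensional Peirce space $J_{ij}$ must then decompose as $5+3$, and so $J^T\cong H_3(\C)$. A Weyl element of $SU(2)$ acts on the zero weight lines of $5$ and $3$ by $1$ and $-1$. We choose coordinates in which its fixed algebra in $J^T$ is $H_3(\R)$. For $e=\zeta\zeta^*$ and $p_i=\zeta_i^2$ we have $\sum|p_i|=1$ and
\[
d=2\sum_{i<j}\big(6(\operatorname{Re}\zeta_i\bar\zeta_j)^2+2(\operatorname{Im}\zeta_i\bar\zeta_j)^2\big)
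=4-6\sum|p_i|^2+2\Big|\sum p_i\Big|^2 .
\]

If some $\zeta_i=0$, the orbit lies in a Cayley line. Consider a critical point with all $\zeta_i\neq0$, and take $P=\sum p_i\ge0$. If $P=0$, then all $|p_i|=1/3$. If $P>0$, varying the arguments shows that the $p_i$ are real. Varying the moduli then shows that $3|p_i|-P\operatorname{sgn}p_i$ is independent of $i$. For the sign patterns $(+,+,-)$ and $(+,-,-)$ this gives $|p_1|+|p_3|=0$, which is impossible. So all $p_i=1/3$.

We obtain eight points with $d=2$ and four with $d=4$. Each set is permuted transitively by the Weyl element and the sign changes of the $\zeta_i$, and the latter commute with $\rho$. These orbits are therefore congruent to the two in $\mathbf{CP}^2$.

\medskip
\noindent\textbf{Case III.} Let $\rho=\rho_5$ or $\rho_6$. We will see that $J^T$ is spanned by three orthogonal points $e_1,e_2,e_3\in\OP$ and a $C$-invariant plane in $J_{12}$. The fixed set of $T$ then consists of $e_3$ and the two-sphere
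\[
e=(1-y)e_1+ye_2+\sqrt{y(1-y)}\,s,\qquad0\le y\le1,
\]
where $s$ lies in that plane and $\langle s,s\rangle=2$. Put $d_i=d(e_i)$ and $c=\frac12\langle Cs,s\rangle$. Since $C(e_1+e_2+e_3)=0$,
\begin{equation}\label{d}
d(e)=d_1(1-y)^2+d_2y^2+(d_3-d_1-d_2+2c)\,y(1-y).
\end{equation}
A point with $0<y<1$ is critical exactly when $s$ is an eigenvector of $C$ and $\partial d/\partial y=0$.

\textbf{(III.I)} The principal homomorphism into $Sp(3)Sp(1)$ decomposes $V$ as $(9+5)+6\otimes2$, so it is conjugate to $\rho_5$. Its $T$-fixed points $e_1,e_2,e_3$ in $\mathbf{HP}^2$ are the quaternionic lines of weights $\pm5$, $\pm3$, $\pm1$. By \cite[Theorem 1.2]{FPX}, $(d_1,d_2,d_3)=(5,13,8)$. In $6\otimes2$, the $i$-th quaternionic coordinate lies in $J_{jk}$, where $\{i,j,k\}=\{1,2,3\}$. So the zero weight plane lies in $J_{12}$, and $C$ has eigenvalues $12$ and $6$ on it.

For these values (\ref{d}) is $5+4y+4y^2$ and $5-8y+16y^2$. Thus there are just two critical points outside $\mathbf{HP}^2$. They have $d=4$ and are exchanged by the centre of $Sp(1)$. Since $\rho_5$ preserves an $\mathbf{RP}^2$, which has $d=4$, both orbits are congruent to it.

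\textbf{(III.II)} For $\rho_6$, let $e_1$ be the point fixed by $Spin(9)$, and let $e_2,e_3$ be the $T$-fixed points of the Cayley line orthogonal to it. Then $(d_1,d_2,d_3)=(0,10,10)$. The weights of $T$ on $J_{12}\oplus J_{13}$ are $\pm1\pm2\pm3\pm4$. Both zero weights have two minus signs, so they belong to the same half-spin module, say $J_{12}$. The eigenvalues of $C$ there are $30$ and $6$.

For these values (\ref{d}) is $60y-50y^2$ and $12y-2y^2$. The only critical points other than the $e_i$ have $c=30$, $y=3/5$ and $d=18$. There are two, exchanged by the centre of $Spin(9)$. Their orbits span the summands of dimensions $9$ and $11$, so they are proper.

\medskip
\noindent\textbf{Case IV.} Let $\rho=\rho_7$. Here $J^T$ has dimension three. So $T$ has three isolated fixed points, and each gives a minimal orbit. Their symmetries equal $-1$ on the sets of simple roots $\{\alpha_4\}$, $\{\alpha_3\}$ and $\{\alpha_3,\alpha_4\}$. In a Chevalley basis the raising operator of $\rho$ is
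\[
\sqrt{22}\,E_{\alpha_1}+\sqrt{42}\,E_{\alpha_2}+\sqrt{30}\,E_{\alpha_3}+\sqrt{16}\,E_{\alpha_4}.
\]
The number $d$ is proportional to the squared length of its $\m$-part, and $d=1$ for a single short root vector in $\m$. Hence $d=16$, $30$, $46$. A point with no component in the $17$-dimensional summand would have $d=20\cdot\frac23$. So each orbit spans at least $17$ dimensions and is proper.

\medskip
The four cases and (\ref{K}) give Theorem \ref{A}:

\begin{theo}
A proper homogeneous minimal immersion $S^2\to\OP$ is congruent to exactly one of the three orbits of Case IV, with $K=1/4$, $2/15$, $2/23$, or to the orbit of (III.II), with $K=2/9$.
\end{theo}

\section{Minimal two-spheres with constant curvature in symmetric spaces}

Let $f:S^2\to G/H$ be as in Section 2.2. Put $w=-1/\bar z$. This places $S^2$ as a Zariski dense subset of the affine quadric
\[
Q=\{(z,w)\in\mathbf{CP}^1\times\mathbf{CP}^1:z\ne w\}.
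\]
The metric becomes a multiple of $dz\,dw/t^2$, where $t=z-w$. From now on we use $dw$ in place of $d\bar z$ in (\ref{frame}) and (\ref{loop}).

\begin{lem}\label{poly}
For each $\lambda\ne0$, the map $E_\lambda$ extends to a regular map $Q\to G^\C$. Consequently $S$ and all the tensors $I(f)$ are regular on $Q$.
\end{lem}

\emph{Proof}. Give $\mathcal H=\g[\lambda,\lambda^{-1}]$ the $L^2$ product of the unit circle. Following \cite{Se}, put
\[
W=E\,\g[\lambda],\qquad W'=E\,\g[\lambda^{-1}]=\lambda W^\perp .
\]
The space $W$ lies between $\lambda^n\g[\lambda]$ and $\lambda^{-n}\g[\lambda]$ for a fixed $n$, so it is a curve in a finite-dimensional Grassmannian. By (\ref{loop}) this curve is holomorphic, and the norm of its derivative is the Hilbert--Schmidt norm of $\ad\Phi$. Its metric is therefore a constant multiple of that of $f$.

A polynomial Pl\"ucker vector $P(z)$ without zeros thus satisfies $|P(z)|^2=c(1+|z|^2)^m$, where $m$ is its degree. Polarizing gives $\langle P(z),P(z')\rangle=c(1+z\bar z')^m$. This means that
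\[
\mathcal H=W(z)\oplus\lambda^{-1}W'(w)\qquad\text{for all }(z,w)\in Q .
\]
Hence $U=W(z)\cap W'(w)$ is an algebraic vector bundle on $Q$, and $W(z)=U\oplus\lambda W(z)$.

Let $u(\lambda)$ be a square matrix whose columns form a basis of $U$. Let $E'$ and $E''$ be the values of $E$ at the points of $S^2$ with coordinates $z$ and $w$ respectively. Then $E'^{-1}u$ is a polynomial in $\lambda$, invertible at $\lambda=0$, and $E''^{-1}u$ is a polynomial in $\lambda^{-1}$. Since $\det E=1$, the determinant of $u$ is a nonzero constant. So $u(\lambda)u(1)^{-1}$ is the required extension.

It follows that $S=S(o)E_{-1}$ is a regular map to the closed conjugacy class $G^\C/H^\C$ of $\sigma$. The tensors $I(f)$ are obtained from it by differentiation. \hfill$\Box$

\medskip
Let $\mathbf F$ be an algebraic closure of $\C(z,w)$, and let $k\subset\mathbf F$ be the algebraic closure of $\C(w)$. Embed $\mathbf F$ in the field of Puiseux series in $t$ over $k$. The derivations $\partial_z$ and $\partial_w$ raise pole orders by at most one.

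A \emph{frame} is now an element $F\in G^\C(\mathbf F)$ with $S=F\sigma F^{-1}$. Its \emph{order} is the least $r\ge1$ such that the four coefficients in (\ref{frame}) are $O(t^{-r})$. Their coefficients of $t^{-r}$ form its \emph{leading quadruple}, which is defined over $k$.

We will use D.~Luna's theorem \cite{Lu}: if a reductive group $\Gamma$ acts on an affine variety and $x$ is fixed by a reductive subgroup $\Gamma_1$, then $\Gamma x$ is closed if and only if the orbit of $x$ under the centralizer of $\Gamma_1$ is closed.

\begin{lem}\label{slope}
If $f$ is not homogeneous, there is a frame of order $r>1$ whose leading quadruple $x$ satisfies $0\notin\overline{H^\C(k)\,x}$.
\end{lem}

\emph{Proof}. Suppose that some frame has order $1$. The Christoffel symbols are $\pm2/t$, so for every invariant of weight $(p,q)$ the tensor $I(f)$ has a pole of order at most $p+q$ along the diagonal. By Lemma \ref{poly} it is a section of $\mathcal O(q-p,p-q)$ on $\mathbf{CP}^1\times\mathbf{CP}^1$. It therefore vanishes if $p\ne q$, and it is a constant multiple of $(dz\,dw/t^2)^p$ if $p=q$. By Proposition \ref{const}, $f$ is homogeneous. Thus all frames have order greater than $1$.

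Fix a frame $F_0$, with entries in the field $\mathbf F_n=\mathbf F\cap k((t^{1/n}))$. Consider the frames $F_0ht^\xi$, where $h\in H^\C(\mathbf F_n)$ and $\xi$ is a rational cocharacter of a fixed maximal torus of $H^\C$. For fixed $h$, the order is the maximum of $1$ and of finitely many functions $c_\chi+\chi(\xi)$. Here $\chi$ is a weight of $\g$ and $c_\chi\in\frac1n\mathbf Z$. Minimizing over $\xi$ is a linear programme, and its value has a denominator bounded independently of $h$. So some frame $F=F_0ht^\xi$ has the least order $r$ in this family. Let $x$ be its leading quadruple.

The component of $x$ of weight $\chi$ vanishes unless $r-\chi(\xi)\in\frac1n\mathbf Z$. Hence $\theta=\exp(2\pi in\xi)$ multiplies $x$ by a root of unity. Suppose that $0\in\overline{H^\C(k)x}$. Apply Luna's theorem to the product of $H^\C$ with a finite group of scalars. It shows that $0$ also lies in the closure of the orbit of $x$ under the centralizer of $\theta$.

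By the Hilbert--Mumford criterion, there are $h_0$ in this centralizer and a cocharacter $\eta$ on which all weights of $h_0^{-1}x$ are negative. For small rational $\delta>0$, the frame $Fh_0t^{\delta\eta}$ has order less than $r$. It belongs to our family, because $t^\xi h_0t^{-\xi}$ has entries in $\mathbf F_n$. This is a contradiction. \hfill$\Box$

\medskip
Fix a faithful real representation of $G$, with complexification $V$, and define $\nu$ as in Section 2.1. For a quadruple $x=(A,\Phi,B,\Psi)$ over $k$, put
\[
L=A+\lambda^{-1}\Phi,\quad R=B+\lambda\Psi,\quad x_j=(\ad A)^j\Phi,\quad y_j=(\ad B)^j\Psi,
\]
and let $I(x)$ be the value of an invariant $I$ at these $x_j,y_j$. We call $x$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $L$ and $R$ commute and are nilpotent for all $\lambda\ne0$;
\item[(A2)] $A,\Phi,B,\Psi$ generate a nonzero semisimple Lie algebra;
\item[(A3)] $\nu(\Phi)=\nu(\Psi)$, and $\nu(L)=\nu(R)$ for generic $\lambda$.
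\end{itemize}

\begin{theo}\label{C}
Let $f:S^2\to G/H$ be a minimal immersion with constant curvature which is not homogeneous. Then there is an admissible quadruple $x$ such that $I(x)=0$ for every invariant $I$ that is constant on $f$. If the field $\Phi$ of $f$ takes values in a closed $H^\C$-invariant algebraic cone in $\m$, then the entry $\Phi$ of $x$ lies in that cone.
\end{theo}

\emph{Proof}. Take $F$, $r$ and $x$ from Lemma \ref{slope}. Since $r>1$, ordinary derivatives and Christoffel symbols do not contribute to leading terms. Thus
\begin{equation}\label{lead}
I(x)\ \text{is the coefficient of }t^{-r(p+q)}\ \text{in }I(f).
\end{equation}
In particular $I(x)=0$ if $I$ is constant on $f$. The assertion about cones also holds for $x$, by taking leading terms.

The coefficient of $t^{-2r}$ in the curvature of (\ref{loop}) gives $[L,R]=0$, that is,
\begin{equation}\label{comm}
[A,\Psi]=[B,\Phi]=0,\qquad[A,B]=-[\Phi,\Psi].
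\end{equation}
For $\lambda\in\C^*$, the matrix $\Xi=E_\lambda F$ has entries in $\mathbf F$, so $\Xi^{-1}\partial_z^m\Xi$ has a pole of order at most $m+\text{const}$. Its coefficient of $t^{-mr}$ is $(\ad L)^m$. Hence $L$ is nilpotent, and so is $R$ by the same argument. This proves (A1). Letting $\lambda\to0,\infty$ shows that $A,\Phi,B,\Psi$ are nilpotent.

Now replace $x$ by a point of the closed orbit in $\overline{H^\C(k)x}$. All the properties above persist, and $x\ne0$. The quadruple is fixed by $\sigma$ composed with the change of sign of $\Phi$ and $\Psi$. By Luna's theorem its $G^\C(k)$-orbit is closed. By R.W.~Richardson \cite{Ri}, a tuple with closed orbit generates a subalgebra $\s$ that acts completely reducibly on $\g$. Since the generators are nilpotent, $\s$ is semisimple. This proves (A2).

To prove (A3), we first note a consequence of (\ref{comm}). By induction on weight, the brackets of $A$ and $B$ with the $x_j,y_j$ are universal Lie polynomials in the $x_j,y_j$. So these elements generate an ideal of $\s$ with abelian quotient, and therefore they generate $\s$.

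Complex conjugation on $S^2$ defines the antilinear automorphism $z\mapsto-1/w$, $w\mapsto-1/z$ of $\C(z,w)$. It sends $t$ to $-t/zw$, so it extends to an automorphism of $\mathbf F$ preserving pole orders. Combine it with the conjugation of $G^\C$ that fixes $G$. As $S$ is real, the image of $F$ is another frame of order $r$. On leading quadruples this operation is
\[
x\longmapsto x^*=c\,(\bar B,\bar\Psi,\bar A,\bar\Phi),
\]
where $c\in k^*$ and the bar is semilinear for an automorphism of $k$. It preserves orbit closures, and the bar preserves $\nu$ because $V$ is real. Applying (\ref{lead}) to both frames gives $I(x^*)=I(x)$ for all $I$.

Traces on $V$ of words in the $x_j,y_j$ are invariants. The two families $(x_j,y_j)$ attached to $x$ and $x^*$ thus have the same traces, and both act completely reducibly. So they are conjugate by some $g\in GL(V\otimes k)$. The element $gAg^{-1}-c\bar B$ lies in $g\s g^{-1}$ and commutes with its generators, so it is zero. Also $g\Phi g^{-1}=c\bar\Psi$. This gives (A3). \hfill$\Box$

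\section{Minimal two-spheres with constant curvature in $\OP$}

Let $G/H=\OP$, let $V$ be as in Section 2.1, and let $x$ be an admissible quadruple. We work over $k$. Admissibility is preserved when $(A,\Phi)$ and $(B,\Psi)$ are exchanged.

A \emph{flag curve} is a morphism $\beta$ from $\mathbf P^1$ to the variety of Borel subalgebras such that $\beta(-\lambda)=\sigma\beta(\lambda)$, and $L(\lambda)$, $R(\lambda)$ lie in the nilradical of $\beta(\lambda)$ for $\lambda\neq0,\infty$. Flag curves exist. Indeed, write $\sigma=\xi(-1)$ for a cocharacter $\xi$. Conjugation by $\xi(\lambda)^{-1}$ turns $L$ and $R$ into commuting nilpotent elements over $k(\lambda^2)$. These lie in the nilradical of a Borel subalgebra defined over that field \cite{BT}.

A flag curve attaches to each weight $\gamma$ a line bundle $\mathcal L_\gamma$ on $\mathbf P^1$, equivariant under $\lambda\mapsto-\lambda$. Put $D(\gamma)=-\deg\mathcal L_\gamma$. Then $D$ is linear, and $D(\omega_i)\ge0$ because $\mathcal L_{\omega_i}$ is a subbundle of a trivial bundle. The involution acts on the fibres at $0$ and $\infty$ by signs $s_0(\gamma)$ and $s_\infty(\gamma)$, with
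\begin{equation}\label{sign}
s_0(\gamma)s_\infty(\gamma)=(-1)^{D(\gamma)} .
\end{equation}
By Section 2.1, each of $s_0$, $s_\infty$ equals $1$ on the long roots and on exactly one class of short roots. For a simple root $\alpha$, the components $L_\alpha$ and $R_\alpha$ are invariant rational sections of $\mathcal L_\alpha$. They have at most a simple pole, at $0$ and at $\infty$ respectively.

We fix a flag curve for which $\sum D(\omega_i)$ is least.

\begin{lem}\label{min}
Let $\alpha$ be a simple root with $D(\alpha)>0$. Then $\alpha$ is short, $D(\alpha)=1$, and exactly one of $L_\alpha$, $R_\alpha$ is nonzero. If $L_\alpha\ne0$, then $s_0(\alpha)=-1$ and $s_\infty(\alpha)=1$.
\end{lem}

\emph{Proof}. Suppose $L_\alpha=R_\alpha=0$. Then $L$ and $R$ lie in the nilradical of the minimal parabolic subalgebra of type $\alpha$ containing $\beta$. The Borel subalgebras of this parabolic form a ruled surface over $\mathbf P^1$, and every invariant section is a flag curve. The section $\beta$ has self-intersection $D(\alpha)>0$. There is an invariant section of self-intersection at most $0$: the negative section if there is one, and otherwise an invariant horizontal section of $\mathbf P^1\times\mathbf P^1$. Passing to it subtracts a positive multiple of $\alpha^\vee$ from $D$, which contradicts minimality.

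If $L_\alpha\ne0$, then $D(\alpha)=1$, and $L_\alpha$ has a simple pole at $0$ and no zeros. Invariance gives the stated signs, and they show that $\alpha$ is short. If $R_\alpha\ne0$ the same argument gives the opposite signs. \hfill$\Box$

\begin{lem}\label{deg}
$D(\alpha_1)=D(\alpha_2)=D(\alpha_3)=0$ and $D(\alpha_4)=1$.
\end{lem}

\emph{Proof}. Put $D_i=D(\alpha_i)$. If all $D_i\le0$, then all $D(\omega_i)=0$ and $\beta$ is constant, contrary to (A2). By Lemma \ref{min} and (\ref{sign}), $D_1$ and $D_2$ are even and nonpositive, and $\max(D_3,D_4)=1$. If $D_3\le0$, then $D(\omega_1)\ge0$ and (\ref{weights}) give the assertion.

Suppose $D_3=1$. By symmetry we may take $L_{\alpha_3}\ne0$ and $R_{\alpha_3}=0$. The component of $[L,R]=0$ at $\alpha_3+\alpha_4$ gives $R_{\alpha_4}=0$. If $D_4=1$, then Lemma \ref{min} makes $s_\infty$ trivial, which is false. So $D_4\le0$. Now (\ref{weights}) gives $D_2=0$ and leaves two possibilities:
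\[
\text{(a)}\quad D_1=0,\qquad\qquad\text{(b)}\quad D_1=-2,\ D_4=0 .
\]

Let $\mathfrak l$ be the subalgebra with simple roots $\alpha_1,\alpha_2$ in case (a), and $\alpha_2$ in case (b). The nilradical of the corresponding parabolic has a quotient bundle $U$ with weights $\ep_1,\ep_2,\ep_3$, respectively $\ep_2,\ep_3$. It is the standard module of $\mathfrak l$. The roots of $\mathfrak l$ have equivariantly trivial line bundles, so $U$ is the tensor product of $\mathcal L_{\alpha_3}$ with a fixed vector space. On this space $L$ and $R$ act by even functions with at most simple poles at $0$ or $\infty$. These are constant commuting nilpotent maps $a$ and $b$.

The component of $L$ in $U$ is given by a constant vector $u$, and that of $R$ is zero. So $[L,R]=0$ gives $bu=0$. Any constant flag in $U$ preserved by $a$ and $b$ defines a flag curve with the same $D$. By Lemma \ref{min}, $u$ lies in no hyperplane preserved by $a$ and $b$, so it is a cyclic vector for $k[a,b]$. Hence $b=0$ and $a$ is regular nilpotent. The remaining positive roots generated by $\mathfrak l$ and $\alpha_3$ are the weights of $\Lambda^2U$. They have $D=2$, so $R$ has no component there either.

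In case (a), it follows that $R$ is conjugate into $\n_4$, while $L$ has nonzero components at $\alpha_1,\alpha_2,\alpha_3$. By (N1) and (N2), $\nu(R)\le5<7\le\nu(L)$. This contradicts (A3).

In case (b), we have $R_{\alpha_4}=0$. So, modulo $\n_1$, the element $R$ begins with a component $u'$ in $U\otimes\mathcal L_{\alpha_4}$. The components of $[L,R]=0$ in this bundle and at $\alpha_2+2\alpha_3+\alpha_4$ give $au'=0$ and $u\wedge u'=0$. Since $au\ne0$, we get $u'=0$. The last two positive roots not involving $\alpha_1$ are $\alpha_2+2\alpha_3+\alpha_4$ and $\alpha_2+2\alpha_3+2\alpha_4$, and both have $D=2$. Thus $R$ is conjugate into $\n_1$, and $\nu(R)\le3<5\le\nu(L)$. This again contradicts (A3). \hfill$\Box$

\medskip
We now find a normal form. By symmetry assume $L_{\alpha_4}\ne0$. Since $s_\infty$ is nontrivial, (\ref{sign}) and Lemma \ref{min} show that $(s_0,s_\infty)$ equals $(-,-)$ on $\Delta_0$, $(-,+)$ on $\Delta_-$ and $(+,-)$ on $\Delta_+$.

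By Lemma \ref{deg}, $D=\ep_0^\vee$, so $0\le D\le2$ on the positive roots. The invariant part of $H^1(\mathcal L_\gamma)$, $\gamma>0$, is then nonzero only if $\mathcal L_\gamma$ is equivariantly the canonical bundle. This requires $D(\gamma)=2$ and signs $(-,-)$, so $\gamma=\ep_0$. Filtering the unipotent radical, we see that the equivariant Borel bundle defined by $\beta$ reduces to the product of the torus and the root group of $\ep_0$. It is given by one class in a one-dimensional space. This class is nonzero because the associated $G^\C$-bundle is trivial, and its scale can be changed by the torus. Hence $D$ and $s_0$ determine $\beta$ up to an element of $H^\C(k)$.

We may therefore suppose that $\sigma$ acts by $s_0$ on the root spaces of $\bb$, and that
\[
\beta(\lambda)=e^{\lambda\ad Z}\,\bb,\qquad Z=E_{-\ep_0}\in\m .
\]
Let $Y$ be the span of $E_{\ep_1},E_{\ep_2},E_{\ep_3}$. Let $\Sigma_\pm$ be the sum of the root spaces of the positive roots in $\Delta_\pm$. Decomposing $\g$ into $\ep_0$-strings gives
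\begin{equation}\label{form}
L=e^{\lambda\ad Z}\big(a+\lambda^{-1}(\varphi+u)\big),\qquad
R=e^{\lambda\ad Z}\big(b+u'+\tilde\psi-\lambda\psi\big).
\end{equation}
Here $\varphi,\psi\in Y$, $u\in\Sigma_-$ and $u'\in\Sigma_+$. The elements $a,b\in\n$ involve only long roots orthogonal to $\ep_0$. The element $\tilde\psi$ lies in the span of the $E_{\ep_0+\ep_i}$ and satisfies $[Z,\tilde\psi]=2\psi$. To check (\ref{form}), note that a string of length three with only its top in $\n$ produces three powers of $\lambda$, and so cannot occur. In each other string, parity and the allowed poles leave just the terms shown. In particular
\begin{equation}\label{entries}
\Phi=\varphi+u,\qquad\Psi=\psi+[Z,u'],\qquad B=b+u'+\tilde\psi .
\end{equation}

The long roots orthogonal to $\ep_0$ generate a group $SL_4\subset H^\C$ fixing $Z$. The space $\Sigma_-$ is a four-dimensional module for it, with lowest weight $\alpha_4$. Using its upper unipotent subgroup, we arrange that $u$ is a root vector of $\alpha_4$. The component of $[L,R]=0$ at $\ep_0$ gives $[u,u']=0$. So $u'$ has no component at $({+}{+}{+}{+})$, and
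\[
u'=[v,u]\quad\text{for a unique }v\in Y .
\]
Write $a=a_1+a_2$ and $b=b_1+b_2$, where $a_1,b_1\in\mathfrak{sl}(Y)$ are nilpotent and $a_2,b_2\in[Y,Y]=\Lambda^2Y$, with $y\wedge y'=\frac12[y,y']$. Comparing weights and powers of $\lambda$ in $[L,R]=0$, we obtain
\begin{equation}\label{eqs}
\begin{gathered}
\psi=-a_1v,\qquad a_1\psi=0,\qquad b_1\varphi=0,\qquad[a_1,b_1]=0,\\
a_2\wedge v=0,\qquad b_2=\varphi\wedge v,\qquad a_1b_2-b_1a_2=2\varphi\wedge\psi .
\end{gathered}
\end{equation}
The group $SL(Y)$ fixes $Z$ and $u$, so we are free to change the basis of $Y$.

\begin{lem}\label{gen}
The vectors $\varphi$ and $v$ generate $Y$ under $a_1$ and $b_1$.
\end{lem}

\emph{Proof}. Otherwise we can choose the basis so that $a_1$ and $b_1$ are strictly upper triangular and $\varphi,v,\psi$ lie in the span of $E_{\ep_1},E_{\ep_2}$. The expressions in parentheses in (\ref{form}) then have no component at $\alpha_3$ or $\alpha_3+\alpha_4$. Let $\bb'$ be the reflection of $\bb$ in $\alpha_3$. Then $e^{\lambda\ad Z}\bb'$ is a flag curve with the same degrees, and its fourth simple root is $\alpha_3+\alpha_4$. This contradicts Lemma \ref{min}. \hfill$\Box$

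\medskip
Consider the three invariants
\[
I_1=(\pi(x_0),\pi(y_0)),\qquad I_2=(x_1,x_1),\qquad I_3=(y_1,y_1).
\]

\begin{prop}\label{key}
Every admissible quadruple for $\OP$ has $\pi(\Phi)\ne0$ and $\pi(\Psi)\ne0$, and at least one of $I_1(x)$, $I_2(x)$, $I_3(x)$ is nonzero.
\end{prop}

\emph{Proof}. The statement is symmetric in $(A,\Phi)$ and $(B,\Psi)$, so we use the normal form. By (\ref{entries}) and (N2), $\nu(\Phi)=3$ if $\varphi=0$ and $\nu(\Phi)=5$ otherwise.

Suppose $\psi=0$. Then $\nu(\Psi)\le3$, so $\varphi=0$ by (A3). By Lemma \ref{gen}, $v$ is cyclic for $k[a_1,b_1]$. Since $a_1v=0$, we have $a_1=0$, and $b_1$ is regular. Now (\ref{eqs}) gives $b_2=0$ and $b_1a_2=0$. So $a_2$ is a multiple of $b_1v\wedge b_1^2v$, and $a_2\wedge v=0$ forces $a_2=0$. Thus $L$ is conjugate to a short root vector. On the other hand $R$ is conjugate to $b_1+u'$. In the basis $b_1^2v,b_1v,v$, this is a sum of root vectors of $\alpha_1,\alpha_2,\alpha_3+\alpha_4$, which form a system $B_3$. So $\nu(L)=3$ and $\nu(R)=7$, contrary to (A3).

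Hence $\psi\ne0$. As $a_1$ is nilpotent, $\psi$ and $v$ are independent. In a suitable basis $\Psi$ is then a sum of two short root vectors at angle $2\pi/3$. So $\nu(\Psi)=5$, and (A3) gives $\varphi\ne0$. By (\ref{pi}), both $\pi(\Phi)$ and $\pi(\Psi)$ are nonzero.

\textbf{Case I.} Suppose $\varphi,\psi,v$ are independent, and give them the weights $\ep_1,\ep_2,\ep_3$. Then $\pi(\Phi)$ has weight $({+}{+}{-}{-})$ and $\pi(\Psi)$ has weight $({-}{-}{+}{+})$. These are opposite, so $I_1(x)\ne0$.

\textbf{Case II.} Suppose $\varphi=c\,v+c'\psi$. The plane spanned by $v$ and $\psi$ is $a_1$-invariant. If it contained $b_1v$, it would also be $b_1$-invariant, contrary to Lemma \ref{gen}. So we can give $\psi,b_1v,v$ the weights $\ep_1,\ep_2,\ep_3$. From
\[
0=b_1\varphi=(c-c'a_1)\,b_1v
\]
we get $c=0$. Hence $b_1\psi=0$, and $b_2$ has weight $\ep_1+\ep_3$. Applying $\ad Z$ to $[\tilde\psi,u']=0$ gives $[\tilde\psi,[Z,u']]=2[u',\psi]$. The brackets not yet accounted for vanish by their weights, so (\ref{entries}) yields
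\[
[B,\Psi]=[b_1,[Z,u']]+3\,[u',\psi].
\]
The two terms are nonzero root vectors of the opposite roots $({-}{-}{+}{-})$ and $({+}{+}{-}{+})$. So $I_3(x)\ne0$. \hfill$\Box$

\medskip
We can now prove Theorem \ref{B}, together with the resulting classification.

\begin{theo}
Let $f:S^2\to\OP$ be a minimal immersion with constant Gauss curvature. Suppose that $|\II(X,X)|$ is constant on the unit tangent bundle, or that all tangent planes have sectional curvature $4$. Then $f$ is homogeneous. If it is also proper, it is one of the four immersions of Theorem \ref{A}. Conversely, $|\II(X,X)|$ is constant for every homogeneous $f$.
\end{theo}

\emph{Proof}. Suppose that $f$ is not homogeneous, and let $x$ be given by Theorem \ref{C}. If all tangent planes have curvature $4$, then $\pi(\Phi)=0$ along $f$, and hence for $x$. This contradicts Proposition \ref{key}.

Suppose instead that $|\II(X,X)|$ is constant. Since $f$ is minimal, $\II(X,X)$ is proportional to $e^{2i\vartheta}\nabla\Phi+e^{-2i\vartheta}\bar\nabla\Psi$, where $\vartheta$ is the angle of $X$. Independence of $\vartheta$ gives $I_2(f)=I_3(f)=0$. Also $|\II|$ is constant, so by the Gauss equation the tangent planes have constant sectional curvature. By (\ref{curv}), $I_1$ is constant on $f$. Thus $I_1(x)=I_2(x)=I_3(x)=0$, which again contradicts Proposition \ref{key}.

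The converse holds because $SU(2)$ is transitive on the unit tangent bundle. \hfill$\Box$

\medskip
The equations (\ref{eqs}) do have solutions with $I_1\ne0$. For example, take a basis $\varphi,\psi,v$ of $Y$, let $a_1=b_1$ send $v$ to $-\psi$ and kill $\varphi$ and $\psi$, and put $a_2=3\varphi\wedge v$, $b_2=\varphi\wedge v$. Our analysis of the leading term therefore does not remove the hypothesis on $\II$. We know of no non-homogeneous example, and we expect the analogue of Ohnita's conjecture to hold.

\begin{conj}\label{conj}
Every proper minimal immersion $S^2\to\OP$ with constant Gauss curvature is congruent to one of the four immersions of Theorem \ref{A}.
\end{conj}

\end{document}
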